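\documentclass{epl}
\usepackage{amsmath,amssymb}

\title{Unbounded temperature exponent of the heat conductivity for carriers with a quantized degree of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We analyse the billiard gas channel of Mao and Li, whose heat carriers have a quantized spin, after adding an arbitrarily weak energy-conserving scattering of mean free path $\lambda$. We prove Fourier's law for a general class of periodic geometries. The exponent $\gamma=d\ln\kappa/d\ln T$ of the conductivity tends to $1/2$ at low and at high temperature, exceeds $1/2$ in between, and is at most of order $\ln\lambda$. For a channel with one flat rough wall we find a conserved integer and determine the three regimes sharply. The largest exponent is $\ln\lambda+\ln\ln\lambda+O(1)$. Thus the intermediate exponent, which reached $1.422$ in simulations, has no upper limit. For the deterministic half-disk channel we show that the Poincar\'e map is hyperbolic at every energy and that its frozen attractor has zero area.
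\end{abstract}

Billiard gas channels are among the simplest systems in which heat conduction can be traced back to the microscopic dynamics (see the reviews~\cite{Lepri,Dhar}). Fourier's law has been derived for the dilute random Lorentz gas~\cite{Lebowitz}, and observed numerically in periodic channels with fixed~\cite{Alonso} or rotating~\cite{Mejia} scatterers. None of these models has an energy scale, so the conductivity obeys $\kappa\propto T^{1/2}$. Carriers with classical internal degrees of freedom give the same law~\cite{Casati}.

Mao and Li~\cite{Mao} introduced an energy scale by quantizing the spin of a disk that collides with rough scatterers. Their simulations showed three regimes for the exponent $\gamma=d\ln\kappa/d\ln T$. It is close to $1/2$ at low and at high temperature, and rises to at most $1.422$ in between. They also saw signs of a strange attractor when the spin is frozen. Two limits of their dynamics have been studied mathematically. Without quantization it is the no-slip billiard~\cite{Broomhead,Cox}. With the spin frozen it is a billiard that bends the outgoing velocity toward the normal~\cite{Markarian,Arroyo}. We know of no derivation of the three regimes, and of no result on how large $\gamma$ can be.

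In this paper we address both questions. We keep the collision rule of ref.~\cite{Mao} and add a weak noise that conserves energy, a common route to rigorous results on Fourier's law~\cite{Bernardin}. The three regimes then follow for a class of geometries that includes the original one. Our main result, Theorem 3, concerns a channel with a flat rough floor. There the maximum of $\gamma$ diverges as the noise is removed, and no geometry gives a faster order of divergence. Our baths also differ from those of ref.~\cite{Mao}, since they are extended and thermalize the spin. We do not prove Fourier's law for the noiseless half-disk channel.

The channel is connected and periodic in $x$. In each cell its boundary consists of finitely many segments and circular arcs, each of them smooth or rough. We assume that a reflection or a half-turn maps the cell to itself and reverses $x$. The carriers are non-interacting disks of mass $m$, radius $r$ and moment of inertia $\alpha mr^2$, with $0<\alpha<1$. We set $m$, $k_B$, the cell length and the velocity quantum $\hbar/(\alpha mr)$ to unity. The rim velocity $r\omega$ is then an integer $l$, and the rotational energy is $E_1l^2$ with $E_1=\alpha/2$.

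Smooth walls reflect specularly. At a rough wall, let $u$ and $v_\perp$ be the tangential and normal velocities, with signs such that $u=l$ means rolling. With $\beta=(1-\alpha)/(1+\alpha)$, the rule of ref.~\cite{Mao} is
\begin{equation}\label{rule}
\begin{gathered}
u'=\beta u+(1-\beta)l,\qquad w=(1+\beta)u-\beta l,\\
l'=[w],\qquad v_\perp'^{\,2}=v_\perp^2+\alpha(w^2-l'^2).
\end{gathered}
\end{equation}
It conserves the total energy $E$. Reference~\cite{Mao} specifies only that $l'$ is near $w$. We take $[w]$ to be $w$ rounded toward zero, the only choice of neighbouring level that is possible for every $v_\perp$. Hence $|v_\perp'|\ge|v_\perp|$. A particle with $l=0$ is excited only if $(1+\beta)|u|\ge1$, which requires an energy of at least
\begin{equation}
E_*=\frac{(1+\alpha)^2}{8}=\frac{(1+\alpha)^2}{4\alpha}\,E_1>E_1 .
\end{equation}
For $\alpha=0.4$ the threshold speed is $175$ in the units of ref.~\cite{Mao}. This lies between the frozen case ($v=100$) and the excited case ($v=200$) reported there.

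The noise is a classical version of the dephasing probes of mesoscopic physics~\cite{Buttiker,deJong}. A particle is caught at rate $1/\tau$, where $\tau=\lambda/\sqrt{2E}$ and $\lambda\ge1$. It is re-emitted at once in the same cell with the same energy. Its position and direction are uniform, and its level is uniform among the $g(E)$ integers with $E_1l^2<E$. Its speed is then $v_l=\sqrt{2(E-E_1l^2)}$. Should a trajectory become undefined, at a corner for instance, the particle waits for the next probe event.

The system consists of the cells $1,\dots,N$. The cells $j\le0$ and $j>N$ form the two baths. Their probes absorb the particles they catch, and emit particles as above at the rates
\begin{equation}
f_{L,R}(E)=z_{L,R}\,g(E)\,e^{-E/T_{L,R}}/\tau
\end{equation}
per cell and unit energy. As in ref.~\cite{Mao}, the net particle current is zero and there is one carrier per cell. These conditions fix $z_L$ and $z_R$. A carrier is counted in the cell that last emitted it.

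Let $X$ be the change of cell index between two probe events. Successive jumps are independent and symmetric. Write $\sigma_l^2(E)=\langle X^2\rangle_l$ for emission in level $l$, and $\sigma^2(E)$ for the mean of $\sigma_l^2$ over the levels. Below, $c$ and $C$ denote positive constants that depend only on $\alpha$ and the geometry, unless we say otherwise. The symbol $\asymp$ means equality up to such factors. With $\eta=v_l/\sqrt{2E}$, we have
\begin{equation}\label{apriori}
c\min\{\eta\lambda,(\eta\lambda)^{-1}\}\le\sigma_l^2\le5\lambda^2,\qquad c/\lambda\le\sigma^2\le5\lambda^2 .
\end{equation}
The upper bounds follow from $|X|\le\lambda\xi+1$, where $\xi$ is the waiting time divided by $\tau$, an exponential variable of mean $1$.

For the lower bounds, take a wall-free ball of radius $5b<1$ centred on the opening between two cells, and put $\ell=\min(b,\eta\lambda)$. With probability at least $c\ell$, the particle starts within $\ell$ to the left of the opening, within $b$ of the height of the centre, and within an angle $\pi/4$ of the $x$ direction. With probability at least $e^{-3}\ell/(\eta\lambda)$ it is then caught after a path of length between $2\ell$ and $3\ell$, so that $X=1$. Finally, at least a third of the levels have $\eta\ge\sqrt3/2$.

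The heat current $J$ is determined by the quantities
\begin{equation}
\begin{gathered}
G(E)=\frac{g\sigma^2}{2\tau}=\frac{\sqrt{2E}}{2\lambda}\sum_l\sigma_l^2,\qquad
Z(T)=\int_0^\infty g\,e^{-E/T}dE=T\sum_{l\in\mathbb Z}e^{-E_1l^2/T},\\
M_k(T)=\int_0^\infty E^kG\,e^{-E/T}dE,\qquad \bar E(T)=M_1/M_0 .
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Fourier's law holds for all $T_L,T_R>0$:}
\begin{equation}\label{fourier}
\lim_{N\to\infty}NJ=\frac{2[\bar E(T_L)-\bar E(T_R)]}{Z(T_L)/M_0(T_L)+Z(T_R)/M_0(T_R)} .
\end{equation}
\emph{Dividing by $T_L-T_R$ and letting $T_L,T_R\to T$ gives the conductivity}
\begin{equation}\label{kappa}
\kappa(T)=\frac{V(T)}{T^2Z(T)},\qquad V(T)=\min_a\int_0^\infty(E-a)^2G\,e^{-E/T}dE ,
\end{equation}
\emph{where the minimum is attained at $a=\bar E$.}

\medskip\noindent\emph{Proof.} Fix $E$. The stationary emission rates obey $F_j=\sum_kP(X=j-k)F_k$ for $1\le j\le N$. Hence $F_j=f_LH_j+f_R(1-H_j)$, where $H_j$ is the probability that the walk from $j$ leaves the system to the left. We set $H_j=1$ in the left bath and $H_j=0$ in the right one. By symmetry $H_j+H_{N+1-j}=1$, so the condition of one carrier per cell reads $z_LZ(T_L)+z_RZ(T_R)=2$.

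The particle current from cell $i$ to cell $i+1$ is $(f_L-f_R)K_i$, with
\[
K_i=\sum_{j\le i<k}P(X=k-j)(H_j-H_k).
\]
Stationarity gives $K_0=\dots=K_N$, and symmetry gives $K_{N-i}=K_i$. Since $\sum_j(H_j-H_{j+n})=n$, the sum of all $K_i$ is $\sum_{n\ge1}n^2P(X=n)=\sigma^2/2$. Therefore
\[
(N+1)K_0+2\sum_{i<0}K_i=\frac{\sigma^2}{2},\qquad
K_i=\sum_{k\ge1}(1-H_k)P(X\ge k-i)\quad(i\le0).
\]
All terms are non-negative, so $K_0\le\sigma^2/(2N)$. This forces $H_k\to1$ for every $k$ with $P(X\ge k)>0$. By dominated convergence $\sum_{i<0}K_i\to0$, and thus $NK_0\to\sigma^2/2$.

We may integrate over $E$ by~(\ref{apriori}). In the limit, zero particle current means $z_LM_0(T_L)=z_RM_0(T_R)$, and $NJ\to z_LM_1(T_L)-z_RM_1(T_R)$. Eliminating $z_L$ and $z_R$ gives~(\ref{fourier}). Equation~(\ref{kappa}) follows from $d\bar E/dT=V/(T^2M_0)$. $\square$

\medskip
Equation~(\ref{kappa}) has the usual form of a conductivity at zero particle current~\cite{Casati}, although the rule~(\ref{rule}) is not reversible. Differentiating it gives
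\begin{equation}\label{gamma}
\gamma(T)=\frac{\langle E\rangle_*}{T}-2-\frac{TZ'}{Z},
\end{equation}
where $\langle\cdot\rangle_*$ is the average with weight $(E-\bar E)^2G\,e^{-E/T}/V$. From now on we write $\Lambda=\ln\lambda$.

\medskip\noindent\textbf{Theorem 2.} \emph{The following hold in every channel of our class, including the half-disk channel of ref.~\cite{Mao}.}

(a) \emph{For fixed $\lambda$, $\gamma\to1/2$ both as $T\to0$ and as $T\to\infty$.}

(b) \emph{For every $\lambda$, $\gamma>1/2$ on some interval of temperatures.}

(c) \emph{For $\Lambda\ge1$ and all $T$, $\gamma\le3\Lambda+4\ln\Lambda+C$.}

\medskip\noindent\emph{Proof.} In (a) and (b) the constants may depend on $\lambda$.

(a) For $l=0$ and $E<E_*$ the rule reduces to $u'=\beta u$ at constant speed. This is scale invariant, so $\sigma_0^2$ does not depend on $E$ in this range. Using this value of $\sigma_0^2$, put $G_0=\sigma_0^2\sqrt{2E}/(2\lambda)$ for all $E$. Then $G=G_0$ for $E<E_1$, and $|G-G_0|\le CE$ beyond. As $T\to0$, the $M_k$ differ from those of $G_0$ by exponentially small relative errors. Equation~(\ref{gamma}) then gives $\gamma\to7/2-2-1=1/2$.

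For $E\to\infty$, divide all velocities by $\sqrt{2E}$. The level spacing tends to zero, and the emission law tends to the uniform law on the classical energy shell. The classical no-slip flow preserves this law~\cite{Cox}. Hence almost every classical trajectory has, in a finite time, finitely many collisions, none of them tangent or at a corner. Along such a trajectory the rounding errors in~(\ref{rule}) tend to zero, so the quantized trajectory converges to it. As $|X|\le\lambda\xi+1$, the variance $\sigma^2(E)$ has a limit, which is positive by~(\ref{apriori}). Since $g\sim2\sqrt{E/E_1}$, the ratio $G/E$ has a positive limit too, and $\gamma\to4-2-3/2=1/2$.

(b) For $E_1<E<E_*$, the levels $l=\pm1$ give $G-G_0\ge c\sqrt{E-E_1}$ by~(\ref{apriori}). Let $V_0\propto T^{7/2}$ be the value of $V$ for $G_0$. Since $\bar E=O(T)$, for small $T$ we have
\[
V\ge V_0+cT^{3/2}e^{-E_1/T}-Ce^{-E_*/T},\qquad Z=T\,[1+O(e^{-E_1/T})].
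\]
So $\kappa/\sqrt T$ lies strictly above its limit at $T=0$, and it must increase somewhere.

(c) Suppose that $Q\ge e^2$ satisfies $\sup_E\sigma^2\le Q\inf_{E\ge2T}\sigma^2$. For $k>1$, Jensen's inequality gives
\[
\exp\Big[\Big(1-\frac1k\Big)\frac{\langle E\rangle_*}{T}\Big]\le\frac1V\int_0^\infty(E-\bar E)^2G\,e^{-E/(kT)}dE .
\]
Put $A=g(T)T^{3/2}(T^2+\bar E^2)/\lambda$. Because $g(E)\le3g(T)(1+\sqrt{E/T})$, the integral is at most $Ck^4A\sup\sigma^2$. Keeping only $E\ge2T$ in $V$ gives $V\ge cA\inf_{E\ge2T}\sigma^2$. The right side is therefore at most $Ck^4Q$. Choosing $k=\ln Q$, we obtain
\begin{equation}\label{jensen}
\gamma(T)\le\ln Q+4\ln\ln Q+C .
\end{equation}
By~(\ref{apriori}) we may take $Q=C\lambda^3$. $\square$

\medskip
We now show that exponents of order $\Lambda$ do occur. Consider the \emph{flat channel}, a strip of width $W$ with a rough floor and a smooth ceiling. Here $u$ is the $x$ velocity and $v_\perp$ is the vertical velocity. The classical rule conserves the angular momentum about the contact point, which is proportional to
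\begin{equation}
\mu=(1+\beta)u+(1-\beta)l .
\end{equation}
Quantization destroys this conservation law, but the integer $n=[\mu]$ survives.

\medskip\noindent\textbf{Lemma.} \emph{Consider the flat channel without probes. Let the initial state $(u,v_\perp,l)$ have $v_\perp\ne0$ and $\mu\notin\mathbb Z$.}

(i) \emph{The integer $n$ is conserved, and $x(t)/t\to n/2$.}

(ii) \emph{If $n=0$, the total horizontal distance travelled is at most $C(|l|+1)\sqrt E/|v_\perp|$.}

(iii) \emph{If $n\ge1$ and $0\le l\le n$, then $u(t)\ge\beta u(0)/2>0$ for all $t$.}

(iv) \emph{If $n\ne0$, then $v_\perp^2\le2(E-E_*)$. If in addition $E-E_*$ is below a positive constant depending on $\alpha$, then $|l|\le1$.}

\medskip\noindent\emph{Proof.} By symmetry take $n<\mu<n+1$ with $n\ge0$. Only collisions with the floor change $u$, $l$ or $|v_\perp|$. In~(\ref{rule}) we have $w=\mu-l$. So $l'=n-l$ if $l\le n$, and $l'=n+1-l$ otherwise. Moreover,
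\begin{equation}\label{mu}
\mu'=\beta\mu+(1-\beta)(l+l'),\qquad u+u'=\mu .
\end{equation}
Thus $\mu'$ is a proper convex combination of $\mu$ with $n$ or $n+1$, and it stays in $(n,n+1)$.

A level $l>n$ is sent to $n+1-l\le0$, and a negative level rises by one every two collisions. After at most $2|l|+1$ collisions the level lies in $[0,n]$, where it remains. From then on each collision multiplies $\mu-n$ by $\beta$, so $u+u'\to n$. The flight times $2W/|v_\perp|$ decrease to a positive limit. This proves (i).

If $n=0$, the level becomes $0$ and $u$ then decays geometrically. Since $|u|\le\sqrt{2E}$, this gives (ii).

If $0\le l\le n$, then at all times $(1+\beta)u=\mu-(1-\beta)l\ge\beta n$. For $n\ge1$ we also have $n\ge\mu(0)/2\ge(1+\beta)u(0)/2$, which gives (iii).

Finally, $\mu\ge1$ means $u\ge(1+\alpha)/2-\alpha l$. If the right side is non-negative, then
\[
2E-v_\perp^2=u^2+\alpha l^2\ge2E_*+\alpha(1+\alpha)\,l(l-1).
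\]
Otherwise $\alpha l^2>2E_*/\alpha$. Both cases give (iv). $\square$

\medskip
Every carrier thus either stops drifting or rolls at a quantized mean velocity, and only carriers with $E>E_*$ can roll. This threshold produces the large exponent. Put
\begin{equation}
y=E_*/T,\qquad p=\lambda e^{-y}.
\end{equation}

\medskip\noindent\textbf{Theorem 3.} \emph{In the flat channel with $\lambda$ large, uniformly in $\lambda$ and in $T\le E_*$,}
\begin{equation}\label{curve}
\kappa\asymp\sqrt T\,\Big(1+p+\frac{y^2p}{1+p}\Big).
\end{equation}
\emph{The exponent has three regimes:}
\begin{equation}\label{regimes}
\begin{aligned}
&\gamma=1/2+O(1/\Lambda)&&\text{for } y\ge\Lambda+4\ln\Lambda,\\
&\gamma=E_*/T+O(1)&&\text{for } 1\le y\le\Lambda-3\ln\Lambda,\\
&\gamma\le C&&\text{for } y\le1,
\end{aligned}
\end{equation}
\emph{and $\gamma\to1/2$ as $T\to\infty$. Its largest value is}
\begin{equation}\label{main}
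\sup_T\gamma(T)=\ln\lambda+\ln\ln\lambda+O(1).
\end{equation}

\medskip\noindent\emph{Proof.} Split $G=G_s+G_r$ according to whether the emitted particle stops ($n=0$) or rolls ($n\ne0$). Let $\theta$ be the emission angle measured from the $x$ axis, so that $|v_\perp|=v_l|\sin\theta|$.

For a stopping particle, part (ii) of the Lemma gives
\[
|X|\le1+\min\Big\{\lambda\xi,\ \frac{C(|l|+1)\sqrt E}{v_l|\sin\theta|}\Big\}.
\]
The angular mean of $\min(a,b/|\sin\theta|)^2$ is at most $Cab$. Hence
\begin{equation}\label{Gs}
G_s(E)\le C\sum_l(|l|+1)E/v_l .
\end{equation}
In particular $\sigma_0^2\le C\lambda$ below $E_*$. Conversely, a particle emitted in the middle half of the strip with $|\theta|\le c/\lambda$ can fly a distance $3\lambda$ without touching a wall. So $\sigma_0^2\ge c\lambda$, and $G_0\asymp\sqrt E$ uniformly in $\lambda$.

We have $G_s=G_0$ below $E_1$ and $G_s\ge G_0$ below $E_*$. The singularities in~(\ref{Gs}) are integrable. For $T\le E_*$ and $0\le k\le3$, it follows that
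\begin{equation}\label{err}
\int_0^\infty E^k|G_s-G_0|\,e^{-E/T}dE\le Ce^{-E_1/2T}\le CT^{k+3/2}e^{-cy}.
\end{equation}

The rolling part vanishes below $E_*$. Above $E_*$ we claim that
\begin{equation}\label{Gr}
c\lambda\sqrt{E-E_*}\le G_r(E)\le C\lambda\big(\sqrt{E-E_*}+E-E_*\big).
\end{equation}
For the lower bound, take $l=0$ and $|\theta|\le\theta_0/2$, where $\cos\theta_0=\sqrt{E_*/E}$. These angles have probability at least $c\sqrt{1-E_*/E}$, and for them $n\ge1$ and $u\ge\sqrt E$. By (iii), their mean square jump is at least $c\lambda^2$.

For the upper bound near $E_*$, part (iv) leaves only $|l|\le1$. For these levels $v_l\ge c$, because $E_1<E_*$. Part (iv) also confines $\theta$ to a set of probability at most $C\sqrt{E-E_*}$. The mean square jump is at most $5\lambda^2$, which gives the bound. Away from $E_*$ we use $G\le C\lambda E$.

Now let $T\le E_*$. Define $V_s(a)$ and $V_r(a)$ as the integrals of $(E-a)^2e^{-E/T}$ against $G_s$ and $G_r$. Equations~(\ref{err}) and~(\ref{Gr}), with $G_s\ge G_0$ on $(0,T)$, give
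\begin{equation}\label{two}
V_s(a)\asymp T^{3/2}(T^2+a^2),\qquad V_r(a)\asymp p\,T^{3/2}\big[T^2+(E_*-a)^2\big].
\end{equation}
Minimizing the sum over $a$ and using $Z\asymp T$ proves~(\ref{curve}).

From here on $V_s$ and $V_r$ are taken at $a=\bar E$. By the same estimates, inserting a factor $E$ in the integral $V_s$, or a factor $E-E_*$ in $V_r$, multiplies it by at most $CT$. Since $TZ'/Z=O(1)$, eq.~(\ref{gamma}) becomes
\begin{equation}\label{key}
\gamma=\frac{y}{1+V_s/V_r}+O(1),\qquad\text{with}\qquad \bar E\le C\,\frac{T+pE_*}{1+p}.
\end{equation}
We take the regimes in turn.

1. Low temperatures. By~(\ref{err}) and~(\ref{Gr}), the moments $M_0,\dots,M_3$ differ from those of $G_0$ by relative errors $O(e^{-cy}+y^3p)$. Also $TZ'/Z=1+O(e^{-cy})$. For $y\ge\Lambda+4\ln\Lambda$ these errors are $O(1/\Lambda)$, so~(\ref{gamma}) gives the first line of~(\ref{regimes}).

2. Intermediate temperatures. Since $\bar E\le CE_*$, eq.~(\ref{two}) gives $V_s/V_r\le Cy^2/p$. For $1\le y\le\Lambda-3\ln\Lambda$ we have $p\ge y^3$, and~(\ref{key}) gives the second line of~(\ref{regimes}).

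To find the peak, let $y_0>1$ solve $py=1$, so that $y_0=\Lambda+\ln\Lambda+o(1)$. For $1\le y\le y_0$, eq.~(\ref{key}) gives $\gamma\le y_0+C$. For $y=y_0+h$ with $h\ge0$, we have $p=e^{-h}/y_0$ and $\bar E\le CT$. Therefore
\[
\frac{V_s}{V_r}\asymp\frac1{py^2}=\frac{y_0e^h}{y^2}.
\]
At $h=0$ this yields $\gamma=y_0+O(1)$. For $h>0$ it yields
\[
y_0\Big(1+\frac{V_s}{V_r}\Big)\ge y_0+\frac{c\,e^h}{(1+h)^2}\ge y-C,
\]
so again $\gamma\le y_0+C$.

3. High temperatures. For $E\ge2E_*$, consider the states with $0\le l\le\sqrt{E/2}$ and $\cos\theta>\sqrt{2/3}$. They form a fraction at least $c$ of the energy shell. They have $u>\sqrt E$, and hence $n\ge\max(1,l)$. Part (iii) then gives $\sigma^2\ge c\lambda^2$. For $T\ge E_*$ we can thus take $Q=C$ in~(\ref{jensen}), which gives the last line of~(\ref{regimes}) and completes the proof of~(\ref{main}). The limit $T\to\infty$ is Theorem 2(a). $\square$

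\medskip
The intermediate regime is therefore an Arrhenius regime. Its activation energy is $E_*$, and not the first rotational level $E_1$. The ratio $E_*/E_1$ grows as $\alpha$ decreases, which may explain why Mao and Li saw the steep regime move away from the characteristic temperature for small moments of inertia. In the weak-noise limit the whole curve $\kappa(T)/\lambda$ is explicit. Part (i) of the Lemma and dominated convergence give
\begin{equation}
\lim_{\lambda\to\infty}\frac{G(E)}{\lambda}=\frac1{4\sqrt{2E}}\sum_l\int_0^{2\pi}\frac{d\theta}{2\pi}\,\big[(1+\beta)v_l\cos\theta+(1-\beta)l\big]^2 ,
\end{equation}
where the square bracket again denotes rounding toward zero.

Large exponents do not require an exactly flat floor. Replace it by rough convex arcs of radius $R$, one per cell, and let $R\to\infty$ at fixed $\lambda$. In a finite time, almost every trajectory of the flat channel has finitely many collisions, none at a cell boundary and none with integer $w$. The trajectory in the curved channel therefore visits the same levels for large $R$, and converges to it. By dominated convergence $\sigma^2(E)$, the moments $M_k(T)$ and $\gamma(T)$ converge as well. So $\gamma$ is also unbounded among channels with circular scatterers.

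The inequality $|v_\perp'|\ge|v_\perp|$ also controls the Poincar\'e section of the original half-disk channel, without probes or baths. Unfold the smooth walls. Let $R$ be the radius of the arcs traced by the particle's centre, and $d>0$ the least distance between scatterers. At fixed $E$, describe the state after a rough collision by $(s,u,l)$, where $s$ is arc length. We call an orbit regular if it avoids tangencies, corners and jumps of $l'$.

\medskip\noindent\textbf{Theorem 4.} \emph{At every energy, the Lyapunov exponents per collision of a regular orbit, whenever they exist, satisfy}
\begin{equation}
\chi_+\ge\ln(1+d/R),\qquad\chi_++\chi_-=\ln\beta<0 .
\end{equation}
\emph{For $l=0$ and $E<E_*$, the attractor, that is, the set of points with an infinite past, has zero area.}

\medskip\noindent\emph{Proof.} Near a regular orbit the levels, and hence the speeds, are locally constant. Free flight preserves the area $ds\,du$, and a collision multiplies $\delta u$ by $\beta$ at fixed $\delta s$. So the Jacobian has modulus $\beta$.

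A wave front of curvature $B$ that meets the scatterer at an angle $\varphi$ to the normal has width $|\delta s|\cos\varphi$. The standard billiard formulas~\cite{Chernov} give
\[
\delta u=|v_\perp|\,(B\cos\varphi\pm1/R)\,\delta s,
\]
with the plus sign for incoming fronts and the minus sign for outgoing ones. If $\delta u/\delta s\ge0$ after a collision, then $B\ge1/R$. The next flight widens the front at constant speed, and multiplies $|v_\perp\delta s|$ by at least $1+d/R$. The front arrives with $B>0$, so the ratio $\delta u/\delta s$ is positive before the next collision and after it. That collision does not decrease $|v_\perp\delta s|$. Since $|v_\perp|\le\sqrt{2E}$, the bound on $\chi_+$ follows.

For $l=0$ and $E<E_*$ the level never changes. The $k$th image of the section then has at most $\beta^k$ times its area. $\square$

\medskip
In the frozen case this agrees with what is known for contracting reflection laws~\cite{Markarian,Arroyo}. At higher energies it contrasts with the classical no-slip Sinai billiard, which has linearly stable periodic orbits~\cite{Cox}. Quantization leaves no regular orbit linearly stable, however fine the level spacing.

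In summary, we have derived Fourier's law and the three temperature regimes for the quantized collision rule of Mao and Li in the presence of arbitrarily weak noise. On a flat rough wall the rule conserves an integer, which separates stopping carriers from rolling ones at the energy $E_*$. As a result the exponent in the intermediate regime reaches $\ln\lambda+\ln\ln\lambda+O(1)$, and no channel of our class can exceed this by more than an asymptotic factor of three. It remains open whether the noiseless half-disk channel obeys Fourier's law, and how large its exponent can be.

\begin{thebibliography}{99}

\bibitem{Lepri}
  \Name{Lepri S., Livi R. \and Politi A.}
  \REVIEW{Phys. Rep.}{377}{2003}{1}.
\bibitem{Dhar}
  \Name{Dhar A.}
  \REVIEW{Adv. Phys.}{57}{2008}{457}.
\bibitem{Lebowitz}
  \Name{Lebowitz J. L. \and Spohn H.}
  \REVIEW{J. Stat. Phys.}{19}{1978}{633}.
\bibitem{Alonso}
  \Name{Alonso D., Artuso R., Casati G. \and Guarneri I.}
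  \REVIEW{Phys. Rev. Lett.}{82}{1999}{1859}.
\bibitem{Mejia}
  \Name{Mej\'{\i}a-Monasterio C., Larralde H. \and Leyvraz F.}
  \REVIEW{Phys. Rev. Lett.}{86}{2001}{5417}.
\bibitem{Casati}
  \Name{Casati G., Mej\'{\i}a-Monasterio C. \and Prosen T.}
  \REVIEW{Phys. Rev. Lett.}{101}{2008}{016601}.
\bibitem{Mao}
  \Name{Mao J.-W. \and Li Y.-Q.}
  \REVIEW{Europhys. Lett.}{76}{2006}{42}.
\bibitem{Broomhead}
  \Name{Broomhead D. S. \and Gutkin E.}
  \REVIEW{Physica D}{67}{1993}{188}.
\bibitem{Cox}
  \Name{Cox C., Feres R. \and Zhang H.-K.}
  \REVIEW{Nonlinearity}{31}{2018}{4443}.
\bibitem{Markarian}
  \Name{Markarian R., Pujals E. R. \and Sambarino M.}
  \REVIEW{Ergodic Theory Dynam. Systems}{30}{2010}{1757}.
\bibitem{Arroyo}
  \Name{Arroyo A., Markarian R. \and Sanders D. P.}
  \REVIEW{Nonlinearity}{22}{2009}{1499}.
\bibitem{Bernardin}
  \Name{Bernardin C. \and Olla S.}
  \REVIEW{J. Stat. Phys.}{121}{2005}{271}.
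\bibitem{Buttiker}
  \Name{B\"uttiker M.}
  \REVIEW{Phys. Rev. B}{33}{1986}{3020}.
\bibitem{deJong}
  \Name{de Jong M. J. M. \and Beenakker C. W. J.}
  \REVIEW{Physica A}{230}{1996}{219}.
\bibitem{Chernov}
  \Name{Chernov N. \and Markarian R.}
  \emph{Chaotic Billiards} (American Mathematical Society, Providence) 2006, Chapt.~3.

\end{thebibliography}
\end{document}
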